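\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\g}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\nb}{\nabla}
\newcommand{\dt}{\partial_t}
\newcommand{\ft}{\widehat}
\newcommand{\les}{\lesssim}
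\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof for the cubic NLW in negative Sobolev spaces]
{A short proof of probabilistic local well-posedness for the cubic wave equation in negative Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Oh, Pocovnicu, and Tzvetkov on the renormalized cubic wave equation on $\T^3$ with Gaussian initial data below $L^2(\T^3)$, in its full range. The main observation is that, precisely in this range, the covariance of the random linear solution is a free wave of finite energy. The $L^4$-Strichartz estimate, applied to the covariance, then shows that the Duhamel integral of the Wick cube has half a derivative. As a result, the first order expansion suffices. The proof needs no quintic stochastic term, no lattice counting, and no estimate on differences or time increments of the stochastic terms.
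\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result}

This note concerns the renormalized cubic nonlinear wave equation (NLW) for a real-valued unknown on $\T^3=(\R/2\pi\Z)^3$:
\begin{equation}\label{NLW}
\begin{cases}
\dt^2u_N-\Delta u_N+u_N^3-\al_Nu_N=0\\
(u_N,\dt u_N)|_{t=0}=(u_{0,N}^\omega,u_{1,N}^\omega),
\end{cases}
\end{equation}
where $N\in\N$ and, with $\jb n=(1+|n|^2)^{\frac12}$,
\begin{equation}\label{data}
u_{0,N}^\omega=\sum_{|n|\le N}\frac{g_n(\omega)}{\jb n^{\al}}e^{in\cdot x},
\qquad
u_{1,N}^\omega=\sum_{|n|\le N}\frac{h_n(\omega)}{\jb n^{\al-1}}e^{in\cdot x}.
\end{equation}
The coefficients $g_n,h_n$, $n\in\Z^3$, are standard complex Gaussian variables on $(\Omega,\cF,P)$, independent apart from the constraints $g_{-n}=\overline{g_n}$ and $h_{-n}=\overline{h_n}$. Thus $g_0,h_0$ are real, and $\E|g_n|^2=\E|h_n|^2=1$ for all $n$. We take
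\begin{equation}\label{sigma}
\al_N=3\s_N-1,\qquad \s_N=\sum_{|n|\le N}\jb n^{-2\al}.
\end{equation}
For $\al\le\frac32$, the numbers $\al_N$ are positive and tend to infinity. For fixed $N$, the potential $\frac14u^4-\frac12\al_Nu^2$ is coercive, so the classical energy theory provides a global smooth solution $u_N$.

The limit of $u_{0,N}^\omega$ has Sobolev regularity just below $\al-\frac32$. For $\al>\frac32$ it is a function, and Burq and Tzvetkov \cite{BT1,BT2} solved the equation without renormalization. Our purpose is to give a simple proof of the following result in negative regularity, which is the main theorem of \cite{OPT} (Theorem~3 in the arXiv version).

\begin{maintheorem}[Oh, Pocovnicu, and Tzvetkov]\label{THM}
Let $\frac54<\al\le\frac32$. There are $C,c>0$ and, for each $0<T\le1$, an event $\Omega_T$ with
\[
P(\Omega_T^c)\le C\exp\big(-cT^{-\frac1{12}}\big),
\]
on which the following holds. The whole sequence $\{u_N\}_{N\in\N}$ converges in $C([-T,T];H^s(\T^3))$ for every $s<\al-\frac32$. Its limit is $u=z_1+v$, where $z_1$ is the random linear solution and $v$ is the unique solution to the equation \eqref{limit} below in the space
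\[
X_T=L^2([-T,T];H^{\frac12}(\T^3))\cap L^4([-T,T]\times\T^3).
\]
\end{maintheorem}

The uniqueness assertion contains that of \cite{OPT}; see Remark~\ref{REM:uniq}.

The proof in \cite{OPT} rests on a second order expansion. It requires a stochastic term of degree five, whose resonant part has to be constructed probabilistically when $\al\le\frac{13}{10}$. Later works reach rougher data with heavier tools. Oh, Wang, and Zine \cite{OWZ}, building on the work of Bringmann \cite{Bring}, treated all $\al>1$ by combining the second order expansion with $X^{s,b}$-spaces, counting estimates, random operators, and stochastic terms of degree up to seven. Bringmann, Deng, Nahmod, and Yue \cite{BDNY} then constructed the Gibbs dynamics, which corresponds to $\al=1$. We do not recover these extensions, and we do not discuss the separate triviality theorem of \cite{OPT} for the equation without renormalization.

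\subsection{Outline of the proof of Theorem \ref{THM}}

Put $\cL=\dt^2-\Delta+1$ and
\[
\cL^{-1}F(t)=\int_0^t\frac{\sin((t-t')\jb\nb)}{\jb\nb}F(t')\,dt'.
\]
By \eqref{sigma}, the equation \eqref{NLW} reads $\cL u_N+u_N^3-3\s_Nu_N=0$. The solution of $\cL z=0$ with the data \eqref{data} is
\begin{equation}\label{z1}
z_{1,N}(t,x)=\sum_{|n|\le N}\frac{\cos(t\jb n)g_n+\sin(t\jb n)h_n}{\jb n^{\al}}e^{in\cdot x}.
\end{equation}
Keeping the notation of \cite{OPT}, we set
\[
Z_{1,N}=z_{1,N},\quad Z_{2,N}=z_{1,N}^2-\s_N,\quad Z_{3,N}=z_{1,N}^3-3\s_Nz_{1,N},\quad z_{2,N}=-\cL^{-1}Z_{3,N}.
\]
Then $v_N=u_N-z_{1,N}$ satisfies
\begin{equation}\label{vN}
v_N=z_{2,N}-\cL^{-1}\big(v_N^3+3z_{1,N}v_N^2+3Z_{2,N}v_N\big).
\end{equation}

To treat \eqref{vN} by the Strichartz estimates, we need $z_{2,N}$ to be bounded in $H^{\frac12}$. Counting derivatives at a fixed time gives it only the regularity $3(\al-\frac32)+1$, which is enough for $\al>\frac43$. This is why the expansion is continued in \cite{OPT}. We show instead that $z_{2,N}$ has half a derivative for all $\al>\frac54$. The second moment of $z_{2,N}$ is determined by the cube of the covariance of $z_{1,N}$, and this covariance is a deterministic free wave:
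\begin{equation}\label{K}
K_N(t)=\cos(t\jb\nb)k_N,\qquad k_N(x)=\sum_{|n|\le N}\jb n^{-2\al}e^{in\cdot x}.
\end{equation}
The data $k_N$ are bounded in $H^{1+\dl}$ for some $\dl>0$ exactly when $\al>\frac54$. The Strichartz estimate for $K_N$ and the identity $\nb(K_N^3)=3K_N^2\nb K_N$ then give the desired bound in a few lines (Proposition~\ref{PROP:key}).

Two further choices shorten the argument. First, the norms in which we estimate \eqref{vN} involve only finite Lebesgue exponents, so no time regularity of the Wick powers is needed. Second, at each point $(t,x)$ the stochastic terms are scalar martingales in $N$. A uniform variance bound therefore yields both their almost sure convergence and a tail estimate for the supremum over $N$.

\begin{remark}
The first order expansion is due to McKean \cite{McK}, Bourgain \cite{Bour}, and Da~Prato and Debussche \cite{DPD}. The authors of \cite{OPT} point out that multilinear smoothing should improve their estimate on $z_{2,N}$. Such smoothing was proved by Gubinelli, Koch, and Oh \cite{GKO} for a quadratic nonlinearity, and by lattice counting in \cite{Bring,OWZ,BDNY} for cubic ones. Zine \cite{Zine} obtained smoothing for the two-dimensional sine-Gordon model from a physical space analysis of the space-time covariance near the light cone. Thus neither the phenomenon nor the use of the covariance is new, and the martingale property of Wick powers is classical. Our contribution is the derivation of the smoothing from the Strichartz estimate for $K_N$, which we have not seen elsewhere, and the resulting proof of Theorem~\ref{THM}.
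\end{remark}

\subsection{Factorization of the solution map}

Fix once and for all a number $\g$ with
\begin{equation}\label{gamma}
\tfrac32-\al<\g<\tfrac14.
\end{equation}
We abbreviate $L^p([-T,T]\times\T^3)$ to $L^p_{T,x}$ and $C([-T,T];H^s(\T^3))$ to $C_TH^s_x$, and similarly for other spaces. Let $\cX_T$ be the Banach space of enhanced data sets $\Xi=(z_1,Z_2,z_2)$ with the norm
\[
\|\Xi\|_{\cX_T}=\|\jb\nb^{-\g}z_1\|_{L^8_{T,x}}+\|\jb\nb^{-2\g}Z_2\|_{L^8_{T,x}}+\|z_2\|_{X_T}.
\]
As in \cite{OPT}, the proof has a stochastic step and a deterministic step. The first shows that $\Xi_N=(z_{1,N},Z_{2,N},z_{2,N})$ converges almost surely in $\cX_T$ to some $\Xi=(z_1,Z_2,z_2)$. The second shows that, if the $\Xi_N$ are small, then $v_N$ converges to the unique solution of
\begin{equation}\label{limit}
v=z_2+\Gamma(\Xi,v),\qquad \Gamma(\Xi,v):=-\cL^{-1}\big(v^3+3z_1v^2+3Z_2v\big).
\end{equation}
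The products in \eqref{limit} are defined in Lemma~\ref{LEM:prod}.

\subsection{Organization of the paper}

Section~\ref{SEC:tools} contains the classical results that we quote and a convergence lemma. The stochastic terms are treated in Sections~\ref{SEC:Wick} and~\ref{SEC:z2}. Section~\ref{SEC:proof} contains the deterministic step and concludes the proof.

\section{Deterministic and stochastic tools}\label{SEC:tools}

We give $\T^3$ its normalized Lebesgue measure, and we always assume $0<T\le1$. Implicit constants never depend on $N$ or $T$.

\subsection{Strichartz estimates}

The only dispersive input is the pair of estimates
\begin{align}
\|\cos(t\jb\nb)f\|_{L^4_{T,x}}&\les\|f\|_{H^{\frac12}},\label{Str1}\\
\|\cL^{-1}F\|_{C_TH^{\frac12}_x}+\|\cL^{-1}F\|_{L^4_{T,x}}&\les\min\Big(\|F\|_{L^1_TH^{-\frac12}_x},\|F\|_{L^{\frac43}_{T,x}}\Big).\label{Str2}
\end{align}
See \cite{Str,GV} for the Euclidean estimates, and \cite{Tz} for the periodic case, which follows by finite speed of propagation. The estimates for the wave operator imply those for $\cL$: regard the mass term as a forcing in $L^1_TH^{-\frac12}_x$ and use Gronwall's inequality.

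We equip $X_T$ with the sum of its two norms. By the Hahn--Banach theorem, any $F$ in the dual space $X_T^*$ is a sum $F_1+F_2$, where the norms of $F_1$ in $L^2_TH^{-\frac12}_x$ and of $F_2$ in $L^{\frac43}_{T,x}$ are at most $\|F\|_{X_T^*}$. Hence \eqref{Str2} gives
\begin{equation}\label{Str3}
\|\cL^{-1}F\|_{X_T}+\|\cL^{-1}F\|_{C_TH^{\frac12}_x}\les\|F\|_{X_T^*}.
\end{equation}

\subsection{Wiener chaos and martingales}

We use three textbook facts. See \cite[Chapters 3 and 5]{Janson} for the first two and \cite[Chapter 4]{Durrett} for the third.

\smallskip
\noindent
\emph{Wick's formula.} Let $H_1(\xi)=\xi$, $H_2(\xi)=\xi^2-\s$, and $H_3(\xi)=\xi^3-3\s\xi$. If $\xi,\xi'$ are centered and jointly Gaussian, both with variance $\s$, then $\E[H_j(\xi)H_j(\xi')]=j!\,(\E[\xi\xi'])^j$.

\smallskip
\noindent
\emph{Nelson's estimate.} A polynomial $Q$ of degree at most three in jointly Gaussian variables satisfies $\|Q\|_{L^p(\Omega)}\les p^{\frac32}\|Q\|_{L^2(\Omega)}$ for $2\le p<\infty$.

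\smallskip
\noindent
\emph{Doob's theorem.} A real martingale $\{Q_N\}$ that is bounded in $L^p(\Omega)$, $2\le p<\infty$, converges almost surely, and $\|\sup_N|Q_N|\|_{L^p(\Omega)}\le2\sup_N\|Q_N\|_{L^p(\Omega)}$.

\begin{lemma}\label{LEM:conv}
Let $F_N$, $N\in\N$, be continuous real random fields on $[-1,1]\times\T^3$. Suppose that, for each $(t,x)$, the sequence $\{F_N(t,x)\}_{N\in\N}$ is a martingale consisting of Gaussian polynomials of degree at most three, and that
\[
\sup_{N,t,x}\E|F_N(t,x)|^2<\infty.
\]
Then $F_N$ converges almost surely in $L^8([-1,1]\times\T^3)$. Moreover, there are $C,c>0$ such that, for all $\lambda>0$ and $0<T\le1$,
\begin{equation}\label{tail}
P\Big(\sup_N\|F_N\|_{L^8_{T,x}}>\lambda\Big)\le C\exp\big(-c\lambda^{\frac23}T^{-\frac1{12}}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $F^*=\sup_N|F_N|$ and $p\ge8$. The estimates of Doob and Nelson give $\|F^*(t,x)\|_{L^p(\Omega)}\les p^{\frac32}$. By Minkowski's inequality,
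\[
\big\|\|F^*\|_{L^8_{T,x}}\big\|_{L^p(\Omega)}\le Ap^{\frac32}T^{\frac18}
\]
for some constant $A$. In particular, $F^*\in L^8([-1,1]\times\T^3)$ almost surely. By the theorems of Doob and Fubini, for almost every $\omega$ the sequence $F_N(t,x)$ converges for almost every $(t,x)$. Dominated convergence now gives the first claim.

Next, define $p$ by $Ap^{\frac32}T^{\frac18}=\lambda/e$. If $p\ge8$, Chebyshev's inequality bounds the probability in \eqref{tail} by $e^{-p}$. If $p<8$, it is trivially at most $e^{8-p}$. This proves \eqref{tail}.
\end{proof}

\section{On the random linear solution and its Wick powers}\label{SEC:Wick}

From \eqref{z1} and \eqref{K}, we have
\[
\E\big[z_{1,N}(t,x)z_{1,N}(t',x')\big]=K_N(t-t',x-x'),\qquad K_N(0,0)=\s_N.
\]
By Wick's formula, the covariance of $Z_{j,N}$ is $j!\,K_N^j(t-t',x-x')$. Taking Fourier coefficients in $x$ and $x'$, we obtain
\begin{equation}\label{cov}
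\E\Big[\ft{Z_{j,N}}(t,n)\overline{\ft{Z_{j,N}}(t',n')}\Big]=j!\,\ind_{n=n'}\,\ft{K_N^j}(t-t',n),\qquad j=1,2,3.
\end{equation}
For fixed $N$, all these functions are trigonometric polynomials in $x$.

\begin{lemma}\label{LEM:mart}
For fixed $(t,x)$, the sequences $\jb\nb^{-j\g}Z_{j,N}(t,x)$, $j=1,2,3$, and $\jb\nb^{\frac12}z_{2,N}(t,x)$ are martingales for the filtration $\cF_N$ generated by $\{g_n,h_n:|n|\le N\}$.
\end{lemma}

\begin{proof}
Write $z=z_{1,N}(t,x)$ and $z_{1,N+1}(t,x)=z+\zeta$. Then $\zeta$ is a centered Gaussian variable of variance $d=\s_{N+1}-\s_N$, independent of $\cF_N$. Hence $\E[z+\zeta\,|\,\cF_N]=z$ and
\begin{align*}
\E\big[(z+\zeta)^2-\s_{N+1}\,\big|\,\cF_N\big]&=z^2+d-\s_{N+1}=z^2-\s_N,\\
\E\big[(z+\zeta)^3-3\s_{N+1}(z+\zeta)\,\big|\,\cF_N\big]&=z^3+3dz-3\s_{N+1}z=z^3-3\s_Nz.
\end{align*}
So each $Z_{j,N}(t,x)$ is a martingale. By Fubini's theorem, conditional expectation commutes with taking Fourier coefficients and with integration in time, and the lemma follows.
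\end{proof}

The next bound is standard. Compare \cite{OOPT}, where Wick powers are constructed under a Fourier--Lebesgue condition on the data.

\begin{proposition}\label{PROP:Wick}
For $j=1,2,3$, we have $\E|\jb\nb^{-j\g}Z_{j,N}(t,x)|^2\les1$, uniformly in $N$, $t$, and $x$.
\end{proposition}

\begin{proof}
Let $a(n)=\jb n^{-2\al}$, and let $a^{*j}$ be its $j$-fold convolution on $\Z^3$. By \eqref{cov},
\[
\E|\jb\nb^{-j\g}Z_{j,N}(t,x)|^2\le j!\sum_{n\in\Z^3}\jb n^{-2j\g}a^{*j}(n).
\]
By \eqref{gamma}, we can choose $\theta$ with $1-\frac{2\al}3<\theta<\frac{2\g}3$. In particular, $0<\theta<\frac16$. The lower bound on $\theta$ gives $a\in\ell^{1/(1-\theta)}$, so $a^{*j}\in\ell^{1/(1-j\theta)}$ by Young's inequality. The upper bound gives $\jb n^{-2j\g}\in\ell^{1/(j\theta)}$. The sum is therefore finite by H\"older's inequality.
\end{proof}

\section{On the smoothing of the second order term $z_{2,N}$}\label{SEC:z2}

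We come to the key estimate.

\begin{proposition}\label{PROP:key}
We have $\E|\jb\nb^{\frac12}z_{2,N}(t,x)|^2\les1$, uniformly in $N\in\N$, $|t|\le1$, and $x\in\T^3$.
\end{proposition}

\begin{proof}
By \eqref{cov} with $j=3$,
\begin{equation}\label{key1}
\begin{split}
\E|\jb\nb^{\frac12}z_{2,N}(t,x)|^2
&=6\sum_{n}\int_0^t\!\!\int_0^t\frac{\sin((t-t_1)\jb n)\sin((t-t_2)\jb n)}{\jb n}\,\ft{K_N^3}(t_1-t_2,n)\,dt_1dt_2\\
&\le6\int_{-1}^1\sum_{n}\jb n^{-1}\big|\ft{K_N^3}(\tau,n)\big|\,d\tau.
\end{split}
\end{equation}
Since $\al>\frac54$, we may fix $0<\dl<\min(2\al-\frac52,\frac14)$. Then
\[
\|k_N\|_{H^{1+\dl}}^2\le\sum_{n\in\Z^3}\jb n^{2+2\dl-4\al}<\infty.
\]
Define $q\in(12,\infty)$ by $\frac1q=\frac14-\frac13(\frac12+\dl)$. Recall that $K_N(\tau)=\cos(\tau\jb\nb)k_N$. Sobolev's inequality and the Strichartz estimate \eqref{Str1} yield, on the time interval $[-1,1]$,
\begin{equation}\label{key2}
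\|K_N\|_{L^4_\tau L^q_x}\les\|\jb\nb^{\frac12+\dl}K_N\|_{L^4_{\tau,x}}\les\|k_N\|_{H^{1+\dl}}\les1.
\end{equation}

Now let $\frac1r=\frac12+\frac2q$, so that $\frac32<r<2$ and $\jb n^{-2}\in\ell^r(\Z^3)$. By the H\"older and Hausdorff--Young inequalities,
\begin{align*}
\sum_n\jb n^{-1}\big|\ft{K_N^3}(\tau,n)\big|
&\le\|\jb n^{-2}\|_{\ell^r}\big\|\jb n\ft{K_N^3}(\tau,n)\big\|_{\ell^{r'}}\\
&\les\|K_N^3(\tau)\|_{L^r}+\|K_N^2(\tau)\nb K_N(\tau)\|_{L^r}\\
&\les\|K_N(\tau)\|_{L^q}^2\|K_N(\tau)\|_{H^1}.
\end{align*}
The last factor is at most $\|k_N\|_{H^1}\les1$. We insert this bound in \eqref{key1} and conclude by \eqref{key2}.
\end{proof}

The following statement collects all that we need from the stochastic step.

\begin{proposition}\label{PROP:Xi}
Almost surely, $\Xi_N$ converges in $\cX_1$, and $z_{1,N}$ and $z_{2,N}$ converge in $C([-1,1];H^s(\T^3))$ for every $s<\al-\frac32$. Moreover, for $\lambda>0$ and $0<T\le1$,
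\begin{equation}\label{tail2}
P\Big(\sup_N\|\Xi_N\|_{\cX_T}>\lambda\Big)\le C\exp\big(-c\lambda^{\frac23}T^{-\frac1{12}}\big).
\end{equation}
\end{proposition}

\begin{proof}
By Propositions~\ref{PROP:Wick} and~\ref{PROP:key}, Lemma~\ref{LEM:conv} applies to the four sequences of Lemma~\ref{LEM:mart}. Since $\|f\|_{X_T}\les\|\jb\nb^{\frac12}f\|_{L^8_{T,x}}$, we obtain \eqref{tail2} and the convergence of $\Xi_N$.

Since $3\g<1$, we also find that $Z_{3,N}$ converges almost surely in $L^1([-1,1];H^{-1})$. Thus $z_{2,N}=-\cL^{-1}Z_{3,N}$ converges in $C([-1,1];L^2)$, which suffices because $s<0$. Finally, for $N'>N$,
\[
\sup_t\|z_{1,N'}(t)-z_{1,N}(t)\|_{H^s}^2\le\sum_{|n|>N}\jb n^{2s-2\al}\big(|g_n|^2+|h_n|^2\big).
\]
The right-hand side is the tail of a series with finite expectation, so it tends to zero almost surely. We apply this along a sequence of values of $s$ increasing to $\al-\frac32$.
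\end{proof}

\section{Proof of Theorem \ref{THM}}\label{SEC:proof}

\subsection{On the nonlinear terms}

H\"older's inequality gives
\begin{equation}\label{cubic}
\|\phi_1\phi_2\phi_3\|_{X_T^*}\le\|\phi_1\phi_2\phi_3\|_{L^{\frac43}_{T,x}}\le\prod_{i=1}^3\|\phi_i\|_{X_T}.
\end{equation}
We treat the other two products in \eqref{limit} together. Fix a real, even $\chi\in C^\infty_c(\R^3)$, supported in $\{|\xi|\le1\}$ and equal to $1$ on $\{|\xi|\le\frac12\}$. The Fourier multipliers $\bS_R$ with symbols $\chi(n/R)$ are bounded on every $L^p(\T^3)$, uniformly in $R>0$. Put $\bP_1=\bS_1$, and $\bP_M=\bS_M-\bS_{M/2}$ for dyadic $M\ge2$.

\begin{lemma}\label{LEM:prod}
Let $j\in\{1,2\}$, $\jb\nb^{-j\g}f\in L^8_{T,x}$, and $\phi_1,\dots,\phi_{3-j}\in X_T$. The series
\[
\big\langle f\phi_1\cdots\phi_{3-j},\phi_0\big\rangle:=\sum_{M\ge1\textup{ dyadic}}\int_{-T}^T\!\int_{\T^3}(\bP_Mf)\prod_{i=0}^{3-j}\phi_i\,dx\,dt,\qquad\phi_0\in X_T,
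\]
converges absolutely and defines an element of $X_T^*$ with
\[
\|f\phi_1\cdots\phi_{3-j}\|_{X_T^*}\les\|\jb\nb^{-j\g}f\|_{L^8_{T,x}}\prod_{i=1}^{3-j}\|\phi_i\|_{X_T}.
\]
If $f\in L^8_{T,x}$, this element is the usual product.
\end{lemma}

\begin{proof}
We may assume that $\|\jb\nb^{-j\g}f\|_{L^8_{T,x}}\le1$ and $\|\phi_i\|_{X_T}\le1$ for all $i\ge0$. Fix $M$. Bernstein's inequality gives
\[
\|\bP_Mf\|_{L^{8/j}_{T,x}}\les\|\bP_Mf\|_{L^8_{T,x}}\les M^{j\g}.
\]
Split $\phi_i=\phi_i^{\rm lo}+\phi_i^{\rm hi}$, where $\phi_i^{\rm lo}=\bS_{M/16}\phi_i$ if $M\ge2$ and $\phi_i^{\rm lo}=0$ if $M=1$. Both pieces are $O(1)$ in $L^4_{T,x}$, while $\|\phi_i^{\rm hi}\|_{L^2_{T,x}}\les M^{-\frac12}$. Interpolating these two bounds, we get
\[
\|\phi_i^{\rm hi}\|_{L^{r_j}_{T,x}}\les M^{-\frac j4},\qquad\frac1{r_j}=\frac14+\frac j8.
\]
For $M\ge2$, the frequencies of $\prod_i\phi_i^{\rm lo}$ lie in $\{|n|\le\frac3{16}M\}$ and those of $\bP_Mf$ lie in $\{|n|>\frac14M\}$. In the $M$th integral, we may thus replace $\prod_i\phi_i$ by
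\[
\prod_i\phi_i-\prod_i\phi_i^{\rm lo}=\sum_{k=0}^{3-j}\phi_k^{\rm hi}\prod_{i<k}\phi_i^{\rm lo}\prod_{i>k}\phi_i.
\]
We place $\bP_Mf$ in $L^{8/j}_{T,x}$, the factor $\phi_k^{\rm hi}$ in $L^{r_j}_{T,x}$, and the other $3-j$ factors in $L^4_{T,x}$. Since $\frac j8+\frac1{r_j}+\frac{3-j}4=1$, H\"older's inequality shows that the integral is $O(M^{j(\g-\frac14)})$. This is summable because $\g<\frac14$. The last assertion holds since $\bS_Mf\to f$ in $L^8_{T,x}$.
\end{proof}

Each of $v^3$, $z_1v^2$, and $Z_2v$ is thus a bounded multilinear expression in $(\Xi,v)$, with values in $X_T^*$ and with at least two factors. On the set where $\|\Xi\|_{\cX_T},\|v\|_{X_T}\le\rho\le1$, their Lipschitz constants are therefore $O(\rho)$. By \eqref{Str3}, we can fix $\rho>0$, independent of $T$, such that
\begin{equation}\label{Lip}
\|\Gamma(\Xi,v)-\Gamma(\Xi',v')\|_{X_T\cap C_TH^{\frac12}_x}\le\tfrac14\big(\|\Xi-\Xi'\|_{\cX_T}+\|v-v'\|_{X_T}\big)
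\end{equation}
whenever $\Xi,\Xi'\in\cX_T$ and $v,v'\in X_T$ have norms at most $\rho$. Note also that $\Gamma(0,0)=0$.

\subsection{End of the proof}

Let $\Omega_T$ be the event on which the convergences in Proposition~\ref{PROP:Xi} hold and $\sup_N\|\Xi_N\|_{\cX_T}\le\frac\rho4$. By \eqref{tail2}, its probability is as claimed in Theorem~\ref{THM}. Fix $\omega\in\Omega_T$.

\smallskip
\noindent
\emph{Uniform bound.} By \eqref{vN}, the smooth function $v_N$ satisfies $v_N=z_{2,N}+\Gamma(\Xi_N,v_N)$. The map $\tau\mapsto\|v_N\|_{X_\tau}$ is continuous and tends to zero with $\tau$. Suppose that it takes the value $\rho$ at some $\tau\le T$. Using only $\|\Xi_N\|_{\cX_\tau}\le\frac\rho2$, we deduce from \eqref{Lip} on $[-\tau,\tau]$ that
\[
\rho\le\tfrac\rho2+\tfrac14\big(\tfrac\rho2+\rho\big)=\tfrac78\rho,
\]
which is absurd. Hence $\|v_N\|_{X_T}<\rho$ for all $N$.

\smallskip
\noindent
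\emph{Convergence.} We subtract the equations for $v_N$ and $v_{N'}$ and apply \eqref{Lip}. After absorbing the term $\frac14\|v_N-v_{N'}\|_{X_T}$, we obtain
\begin{equation}\label{Cauchy}
\|v_N-v_{N'}\|_{X_T}\le\tfrac53\|\Xi_N-\Xi_{N'}\|_{\cX_T}.
\end{equation}
So $v_N$ converges in $X_T$ to some $v$. By \eqref{Lip} again, $\Gamma(\Xi_N,v_N)\to\Gamma(\Xi,v)$ in $X_T\cap C_TH^{\frac12}_x$. In particular, $v$ solves \eqref{limit}. Together with Proposition~\ref{PROP:Xi}, this shows that
\[
u_N=z_{1,N}+z_{2,N}+\Gamma(\Xi_N,v_N)\longrightarrow z_1+z_2+\Gamma(\Xi,v)=z_1+v
\]
in $C_TH^s_x$ for every $s<\al-\frac32$.

\smallskip
\noindent
\emph{Uniqueness.} Let $v'\in X_T$ be another solution of \eqref{limit}, of any size. Let $t_0\in[0,T]$ be maximal such that $v=v'$ almost everywhere on $[0,t_0]$, and suppose that $t_0<T$. Choose $J=[t_0,t_1]$, with $t_0<t_1\le T$, so short that $\ind_Jv$ and $\ind_Jv'$ have norms at most $\rho$ in $X_T$. The products of Lemma~\ref{LEM:prod} commute with cutoffs in time, so
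\[
v-v'=\Gamma(\Xi,\ind_Jv)-\Gamma(\Xi,\ind_Jv')\qquad\text{on }J.
\]
Then \eqref{Lip} gives $\|\ind_J(v-v')\|_{X_T}\le\frac14\|\ind_J(v-v')\|_{X_T}$. Hence $v=v'$ on $J$, contrary to the choice of $t_0$. Negative times are handled in the same way. Theorem~\ref{THM} is proved. \qed

\begin{remark}\label{REM:uniq}
In \cite{OPT}, the limit is written as $u=z_1+z_2+w$, and uniqueness means that $w$ is the only solution in $C_TH^{\frac12}_x\cap L^4_{T,x}$ of
\[
w=-\cL^{-1}\big((w+z_2)^3+3z_1(w+z_2)^2+3Z_2w+3Z_5\big),\qquad Z_5=\lim_{N\to\infty}Z_{2,N}z_{2,N}.
\]
Since $z_{2,N}\to z_2$ in $X_T$, Lemma~\ref{LEM:prod} shows that the quintic term $Z_5$ exists and equals the deterministic product $Z_2z_2$. The equation for $w$ is then \eqref{limit} with $v=z_2+w$. Our solution $w=\Gamma(\Xi,v)$ lies in $C_TH^{\frac12}_x\cap L^4_{T,x}$, and this class is contained in $X_T$. Thus Theorem~\ref{THM} gives existence and uniqueness in the sense of \cite{OPT}.
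\end{remark}

\begin{remark}
It is remarked in \cite{OPT} that the limit is independent of the kernel if one regularizes by mollification. For smooth kernels, this follows from the proof above. Replace $\ind_{|n|\le N}$ in \eqref{data} by the symbol $m_\eps(n)$ of a smooth mollifier, so that $|m_\eps|\le1$ and $m_\eps\to1$ pointwise, and replace $\s_N$ by $\sum_n|m_\eps(n)|^2\jb n^{-2\al}$.

At a fixed point $(t,x)$, the limit of each sequence in Lemma~\ref{LEM:mart} is an orthogonal sum in $L^2(\Omega)$ of Wick products, grouped according to the multiset $\{n_1,\dots,n_j\}$ of their frequencies. Mollification multiplies each group by $m_\eps(n_1)\cdots m_\eps(n_j)$. By dominated convergence and Nelson's estimate, the mollified fields tend to the same limits in $L^8(\Omega\times[-1,1]\times\T^3)$.

Hence $\Xi_\eps\to\Xi$ in $\cX_T$ in probability. As in Proposition~\ref{PROP:Xi}, we also have $z_{j,\eps}\to z_j$ in $C_TH^s_x$ in probability for $j=1,2$. The uniform bound and \eqref{Cauchy} apply as soon as $\|\Xi_\eps\|_{\cX_T}\le\frac\rho2$. They show that, on $\Omega_T$, the corresponding solutions converge in probability to the same limit $u$ in $C_TH^s_x$.
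\end{remark}

\end{document}
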